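\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{proposition}{Proposition}
\title{Non-uniqueness of maximum likelihood for latent correlations: counterexamples in the polychoric and multivariate probit models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Association between ordinal responses is routinely measured by the polychoric correlation, obtained by fitting a discretized normal distribution to a contingency table. The log-likelihood is concave in the thresholds, but uniqueness of the estimated correlation has remained unresolved. In this paper, we show that uniqueness fails, already for two responses, with no covariates and no empty cells. The joint likelihood in the thresholds and the correlation can have two separated local maxima, and the likelihood of the common two-step estimator can have arbitrarily many. For each estimator, there is a table of probabilities with two global maximizers. These two-way tables are very large. For the multivariate probit model, we give an explicit table of 96 observations on six binary responses with at least two global maximizers, and we show that the number of global maximizers can grow exponentially with the number of responses.
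\end{abstract}

\section{Introduction}
In psychometrics and medical research, responses are often recorded in ordered categories. Following Pearson \cite{pearson}, it is customary to regard them as discretized normal variables and to report the latent correlation. Olsson \cite{olsson} studied the two estimators now in standard use. The \emph{joint} estimator maximizes the likelihood over the thresholds and the correlation together. The \emph{two-step} estimator fixes the thresholds at the marginal quantiles and maximizes over the correlation alone. These estimates are the input to structural equation models for ordinal data \cite{joreskog}. With several responses, the same construction gives the multivariate probit model \cite{ashford,poon}.

Either estimator is well defined only if the maximizer is unique, and local optimization is reliable only if there are no other local maxima. Uniqueness also matters for theory. When the latent variables are not normal, as in \cite{jin,welz}, the target of estimation is the maximizer of a population likelihood, and the usual asymptotics need this maximizer to be unique \cite{white}.

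The available uniqueness results for general tables hold the correlations fixed. The log-likelihood is then concave in the thresholds \cite{prekopa,pratt}. Lesaffre and Kaufmann \cite{lk} treated existence and uniqueness for the location parameters of the multivariate probit model, but left uniqueness of the association parameters open. Sablica, Hornik and Rusch \cite{shr} recently gave a general theory of existence and uniqueness for categorical response models, again with a fixed latent covariance. Hothorn \cite{hothorn} showed that the log-likelihood need not be concave in the correlation parameters, and Ding et al.\ \cite{ding} note that probit likelihoods could have multiple local optima. Lack of concavity, however, does not imply a second maximum.

Other Gaussian likelihoods are known to be multimodal, but those examples do not carry over directly. For a bivariate normal sample with known means and unit variances, the likelihood equation is a cubic that may have three roots (see \cite{az} for general correlation models). It has only one when the sample second moments equal one, which suggests that fitting the margins should remove the problem. The example of Murray \cite{murray} relies on missing observations. To our knowledge, no complete table with a multimodal polychoric likelihood has been exhibited.

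In this paper, we answer the uniqueness question in the negative for both estimators. Our main construction chooses the parameter first and the data second. The table is a mixture of truncated versions of a single normal distribution, with weights chosen so that the likelihood equations hold exactly. We then exhibit another parameter with a larger likelihood.

Section~\ref{sec:ex} introduces a small table that illustrates the problem. Section~\ref{sec:methods} sets up notation, and Section~\ref{sec:prop} collects properties of the likelihood. Sections~\ref{sec:joint} and~\ref{sec:two} treat the joint and two-step estimators. Section~\ref{sec:app} returns to the small table, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the appendices.

\section{A table with six binary responses}\label{sec:ex}
Consider two triples of responses with values $\pm$. Classify the pattern of a triple as
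\[
C=\{{+}{+}{+},\,{-}{-}{-}\},\qquad A=\{{+}{-}{+},\,{-}{+}{-}\},\qquad B=\{\text{the other four patterns}\}.
\]
Table~\ref{tab:six} specifies a sample of size 96.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & \multicolumn{3}{c}{Second triple}\\
First triple & $C$ & $A$ & $B$\\
\midrule
$C$ & 19 & 0 & 1\\
$A$ & 0 & 1 & 0\\
$B$ & 1 & 0 & 0\\
\bottomrule
\end{tabular}
\caption{The count in each individual cell of the $2^6$ table, by the types of its two triples.}
\label{tab:six}
\end{table}

Each triple is fitted exactly by thresholds at zero and a common correlation $\cos(\pi/12)$. Moreover, reversing all signs in the second triple leaves the table unchanged. Every response in the first triple is therefore independent of every response in the second, and all nine pairwise estimates between the triples are zero. One might expect the joint estimate to agree. We show in Section~\ref{sec:app} that it does not, and the symmetry then forces a second maximizer.

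\section{Methods}\label{sec:methods}
\subsection{Notation and setup}
Let $Z\sim N_d(0,\Sigma)$, where $\Sigma$ is a positive definite correlation matrix. Each coordinate is cut into at least two categories by increasing thresholds. Let $\theta$ collect $\Sigma$ and the thresholds, and let $\pi_c(\theta)$ be the probability of cell $c$. A \emph{table} is a nonzero array $p$ of nonnegative weights, and it is \emph{positive} if every $p_c>0$. The log-likelihood is
\[
\ell_p(\theta)=\sum_c p_c\log\pi_c(\theta).
\]
Rescaling $p$ does not affect the maximizers, so we take $\sum_cp_c=1$ when convenient. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\subsection{The two polychoric estimators}
For $d=2$, write $Z=(X,Y)$ and let $\rho$ be the correlation. The joint estimator maximizes the profile $\ell^J_p(\rho)$, which is the supremum of $\ell_p$ over the thresholds. The two-step estimator maximizes $\ell^T_p(\rho)$, which is $\ell_p$ with the thresholds chosen to reproduce the margins of $p$.

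We say that a function $g$ has a \emph{dip} if $g(\rho_2)<\min\{g(\rho_1),g(\rho_3)\}$ for some $\rho_1<\rho_2<\rho_3$.

\section{Properties of the likelihood}\label{sec:prop}
The results of this section are proved in Appendix~\ref{app:A}. The first records standard facts.

\begin{proposition}\label{p:basic}
(a) For fixed $\Sigma$, $\ell_p$ is concave in the thresholds. (b) If $p$ is positive, the sets $\{\ell_p\ge -K\}$ are compact. (c) If $p=\pi(\theta_0)$, then $\theta_0$ is the unique maximizer of $\ell_p$, and the Hessian there is negative definite.
\end{proposition}

\noindent By (b), a dip for a positive table gives a local maximum on each side of $\rho_2$. The next result turns a dip into a tie.

\begin{proposition}\label{p:dip}
Suppose that $\ell^J_p$ has a dip for some positive table $p$. Then it has a dip for some table of positive integers. Moreover, there is a positive table for which $\ell^J$ has two distinct global maximizers. The same statements hold for $\ell^T$.
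\end{proposition}

\begin{proposition}\label{p:stat}
Let $d=2$. Suppose that for some table $p$, possibly with empty cells, $\nabla\ell_p(\theta_0)=0$ and $\ell_p(\theta_1)>\ell_p(\theta_0)$. Then $\ell^J$ has a dip for some positive table.
\end{proposition}

\noindent Proposition~\ref{p:stat} is useful because, for fixed $\theta_0$, both hypotheses are linear in $p$. The likelihood never has to be maximized.

\section{The joint estimator}\label{sec:joint}
Our main result is the following. Its proof is in Appendix~\ref{app:B}.

\begin{proposition}\label{p:joint}
There is a two-way table of positive integers for which $\ell^J$ has a dip, so that the joint likelihood has at least two local maxima with different correlations. There is also a positive two-way table whose joint likelihood has two global maximizers with different correlations.
\end{proposition}

\noindent We describe the idea informally. Let $P_0$ be the latent distribution at $\theta_0$. Take rectangles $R$, possibly unbounded, that are unions of cells, and weights $m_R>0$. Set
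\begin{equation}\label{eq:mix}
p_c=\sum_{R\supseteq c}m_R\,P_0(c\mid R).
\end{equation}
Then
\begin{equation}\label{eq:score}
\nabla\ell_p(\theta_0)=\sum_R m_R\,\nabla\log P_\theta(R)\big|_{\theta=\theta_0}.
\end{equation}
Each rectangle pushes its own sides outward and contributes nothing at any other threshold. The likelihood equations can therefore be solved one threshold at a time.

Let $e^\tau$ be the standard deviation of $X-Y$. We arrange that the log-likelihood is linear in $\tau$ along a certain path, apart from two leading terms. Both come from the position of a heavy group of cells in the tail. The group is moved outward by lengths totalling $21Le^\tau$ and inward by a gap of $12Le^{2\tau}$. After allowing for the cost of the gap, the second derivative is proportional to $2\cdot12-21>0$.

\section{The two-step estimator}\label{sec:two}
\begin{proposition}\label{p:two}
For every $m$, there is a two-way table of positive integers for which $\ell^T$ has at least $m$ strict local maxima. There is also a positive table for which $\ell^T$ has two distinct global maximizers.
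\end{proposition}

\noindent Write $\rho=\cos\alpha$, with $\alpha$ small. A very narrow cell on the diagonal contributes $-\log\alpha$ per unit of mass, and a wide cell that touches the diagonal at a corner contributes $+\log\alpha$. We make these nearly cancel. A thin row at the edge of a wide column then contributes a downward step, and $m$ such steps give a sawtooth. The details are in Appendix~\ref{app:C}.

\section{Application to the table with six binary responses}\label{sec:app}
Since Table~\ref{tab:six} has empty cells, we allow singular correlation matrices in part (a) below, so that a maximizer exists. The proof is in Appendix~\ref{app:D}.

\begin{proposition}\label{p:six}
(a) For Table~\ref{tab:six}, every maximizer of the likelihood has a nonzero correlation between the triples. Hence there are at least two global maximizers.

(b) The same holds for the positive table obtained by multiplying all counts by a large integer and adding one to every cell.

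(c) For every $m$, there is a table of positive integers on $6m$ binary responses whose likelihood has at least $2^{m/2}$ global maximizers, with distinct positive definite correlation matrices.
\end{proposition}

\noindent The mechanism is related to that of \cite{murray}. A concordant triple says almost nothing about the difference between its first and third latent variables, so it acts like a missing value. A triple of type $A$ says that this difference is small. Two small differences observed together favour a strong correlation of either sign.

\section{Discussion}\label{sec:disc}
We have shown that no general uniqueness theorem is possible for either polychoric estimator or for the multivariate probit model. In particular, the absence of empty cells does not suffice. Since any positive table can serve as a population, uniqueness of the target under misspecification must be assumed or checked.

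The two-way examples have very many categories and correlations very close to one. We have not tried to make them small, and they do not show that multiple maxima occur in a typical $5\times5$ table. It would be useful to know the smallest table size, and the smallest correlation, at which uniqueness can fail. For binary responses, the cases $d=3,4,5$ also remain open.

\appendix
\section{Proofs for Section~\ref{sec:prop}}\label{app:A}
\begin{proof}[Proof of Proposition~\ref{p:basic}]
(a) The indicator of a cell times the normal density is log-concave jointly in $Z$ and the thresholds. Integrating out $Z$ preserves log-concavity \cite{prekopa}.

(b) On the given set, $\pi_c\ge e^{-K/p_c}$, so the thresholds are bounded and separated. Cell probabilities extend continuously to singular $\Sigma$, and it remains to see that some cell is then null. Let $\Sigma v=0$ with $v\ne0$. On two opposite corner cells, chosen by the signs of $v$, we have $v'Z>s_+$ and $v'Z<s_-$ respectively, where $s_-\le s_+$. Since $v'Z=0$ almost surely, one of them is null.

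(c) The margins determine the thresholds. A bivariate probability $P(Z_k\le a,Z_l\le b)$ has as its derivative in the correlation the bivariate density at $(a,b)$, which is positive \cite{plackett}. So $\theta\mapsto\pi(\theta)$ and its differential are injective. Gibbs' inequality gives uniqueness, and the Hessian is minus the Fisher information.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dip}]
If $(1-\eta)p\le p'\le(1+\eta)p$, then $(1+\eta)\ell_p\le\ell_{p'}\le(1-\eta)\ell_p$. Hence the supremum of $\ell_p$ over any fixed set is continuous in positive $p$. Also, $\ell_p^T(\rho)$ is continuous in $p$. A dip therefore survives rational approximation, and we may clear denominators.

Let $\theta_-$ and $\theta_+$ maximize $\ell_p$ over $\{\rho\le\rho_2\}$ and $\{\rho\ge\rho_2\}$. Neither has $\rho=\rho_2$. Suppose that $\ell_p(\theta_-)\le\ell_p(\theta_+)$, the other case being symmetric, and put $p_t=(1-t)p+t\pi(\theta_-)$. For every $t\in[0,1]$, $\theta_-$ maximizes $\ell_{p_t}$ over $\{\rho\le\rho_2\}$. The maximum over $\{\rho\ge\rho_2\}$ is at least $\ell_{p_t}(\theta_-)$ at $t=0$ and is smaller at $t=1$. For some $t$ the two are equal.

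For $\ell^T$, use the same argument with the thresholds fixed at the marginal quantiles. The tables $p_t$ then all have the same margins.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stat}]
Put $p_t=(1-t)p+t\pi(\theta_0)$. For small $t>0$, this table is positive and satisfies both hypotheses. Its Hessian at $\theta_0$ has a negative definite threshold block, by Proposition~\ref{p:basic}(a) and (c). The determinant of the full Hessian is a polynomial in $t$ that is nonzero at $t=1$, so we may choose $t$ to make it nonzero.

Let $\rho_0$ be the correlation in $\theta_0$. By concavity and the implicit function theorem, $\ell^J_{p_t}$ is smooth near $\rho_0$, equals $\ell_{p_t}(\theta_0)$ at $\rho_0$, and has zero derivative there. Its second derivative is a Schur complement of the Hessian, so it is nonzero. If it is positive, there is a dip at $\rho_0$. If it is negative, then $\rho_0$ is a strict local maximizer that is not global, and there is a dip between $\rho_0$ and the correlation in $\theta_1$.
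\end{proof}

\section{Proof of Proposition~\ref{p:joint}}\label{app:B}
By Propositions~\ref{p:dip} and~\ref{p:stat}, it suffices to construct a stationary point that is not a global maximizer.

\subsection{Coordinates and thresholds}
Put $V=X-Y$ and $U=(X+Y)/2$. Fix $\lambda>0$, and rescale the latent vector to have density
\[
f_\tau=\frac{\sqrt\lambda}{2\pi e^\tau}\exp\Big(-\frac{V^2}{2e^{2\tau}}-\frac{\lambda U^2}{2}\Big).
\]
Then $X$ and $Y$ have equal variances, and $\rho=(4-\lambda e^{2\tau})/(4+\lambda e^{2\tau})$. So $\tau\in\mathbb R$ and the rescaled thresholds are smooth coordinates on the parameter space. The point $\theta_0$ has $\tau=0$, and expectations refer to it.

We let $L\to\infty$, with $e^{-99L^2}\le\sqrt\lambda\le e^{-97L^2}$. All estimates are uniform in this range. We write $a\sim b$ if $a/b\to1$, and $a\approx b$ if $L^{-C}\le a/b\le L^C$ for a constant $C$. Put
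\[
u=2/\sqrt\lambda,\qquad \gamma=\lambda u=2\sqrt\lambda .
\]
Both variables have thresholds at $0=t_0<t_1<\dots<t_n=u$, where $t_1=20L$ and $h_k=t_k-t_{k-1}\le\lambda$ for $k\ge2$. From $u$ onward, the thresholds of $X$ and $Y$ are, respectively,
\[
(x_0,\dots,x_4)=u+L\,(0,5,6,20,120),\qquad (y_0,\dots,y_5)=u+L\,(0,3,7,18,19,20).
\]
The negatives of all these points are thresholds too. Thresholds of $X$ and of $Y$ are distinct parameters even when their values agree.

We use the squares $S_k=(t_{k-1},t_k)^2$, the quadrant $R_0=\{X>0,Y<0\}$, and the following rectangles. The last two columns are explained below.
\begin{center}
\begin{tabular}{llll}
\toprule
 & Rectangle & Threshold balanced & Weight $m_k$\\
\midrule
$R_1$ & $X>x_3,\ y_4<Y<y_5$ & & $1$\\
$R_2$ & $X>x_4,\ Y<y_4$ & $y_4$ & $\approx e^{-L^2/2}$\\
$R_3$ & $x_3<X<x_4,\ Y>y_5$ & $x_4$ & $\approx e^{-L^2/2}$\\
$R_4$ & $x_2<X<x_3,\ Y>y_5$ & $x_3$ & $\sim1$\\
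$R_5$ & $X<x_2,\ Y>y_3$ & $x_2$ & $\sim q/(12L)$\\
$R_6$ & $y_2<Y<y_3$ & $y_3$ & $\sim11qL$\\
$R_7$ & $X<x_1,\ y_1<Y<y_2$ & $y_2$ & $\approx qe^{2L^2}$\\
$R_8$ & $X>x_1,\ Y<y_1$ & $x_1$ & $\approx qe^{2L^2}$\\
$R_9$ & $y_0<Y<y_1$ & $y_1$ & $\sim3qL$\\
$R_{10}$ & $X>x_0,\ Y<y_0$ & $x_0,y_0$ (with $S_n$) & $O(q)$\\
\bottomrule
\end{tabular}
\end{center}
Each rectangle $R$ is accompanied by its reflection $-R$, with the same weight, and $p$ is given by \eqref{eq:mix}. Sums over rectangles below omit the reflections.

On $R_1,\dots,R_{10}$ we have $|U-u|\le120L+|V|$. Hence $e^{-\lambda U^2/2}=e^{-2}(1+o(1))$ there when $|V|\le L^2$, and this factor is at most one everywhere. The part with $|V|>L^2$ is negligible. So probabilities, integrals along sides, and moments of $V$ may be computed, up to a factor $1+o(1)$, from a constant multiple of the density $e^{-\tau}\phi(e^{-\tau}V)$. The same holds on $R_0$ and $S_1$.

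Under $\phi(V)$, the quadrant $\{X>b+g,\,Y<b\}$, which we say has \emph{gap} $g$, has mass $\Psi(g)=\int_g^\infty\Phi(-s)\,ds$. The integral along each of its sides is $\Phi(-g)$. The mean of $V^2$ on it is $2$ if $g=0$. If $g$ is a positive multiple of $L$, this mean is $\sim g^2$, and $\Phi(-g)\sim g\Psi(g)\approx e^{-g^2/2}$. The same applies to reflected quadrants.

\subsection{Solving the likelihood equations}
For a threshold $w$, let $F_w(R)=\partial\log P_\theta(R)/\partial w$ at $\theta_0$. If $w$ is an upper side of $R$, this is the integral of $f_0$ along that side divided by $P_0(R)$. It is minus that ratio for a lower side, and zero otherwise. Translating $R$ along the diagonal gives
\begin{equation}\label{eq:trans}
\sum_wF_w(R)=-\lambda E[U\mid R],
\end{equation}
and the right side is $\sim-\gamma$ for $R_1,\dots,R_{10}$. Call $w$ \emph{balanced} if $\sum_Rm_RF_w(R)=0$.

\emph{The rectangles $R_1,\dots,R_4$.} Set $m_1=1$ and balance $y_4,x_4,x_3$ in turn by the choice of $m_2,m_3,m_4$. We have $-F_{y_4}(R_1)\approx e^{-L^2/2}$, while the nonzero values of $|F_w(R_2)|$ and $|F_w(R_3)|$ are $\approx1$. This gives the stated $m_2$ and $m_3$. Both $F_{x_3}(R_4)$ and $-F_{x_3}(R_1)$ tend to $1/(2\Psi(0))$, so $m_4\sim1$. As $y_5-x_2=14L$,
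\[
q:=-m_4F_{x_2}(R_4)\approx e^{-98L^2}.
\]
Summing \eqref{eq:trans} over these four rectangles gives
\[
\sum_Rm_RF_{y_5}(R)=q-\lambda\sum_{k=1}^4m_kE[U\mid R_k]=q-(2+o(1))\gamma .
\]
This is continuous in $\lambda$, positive at the lower end of the range, and negative at the upper end. Choose $\lambda$ to make it zero. Then $y_5$ is balanced, and
\begin{equation}\label{eq:q}
q=\lambda\sum_{k=1}^4m_kE[U\mid R_k]\sim2\gamma,\qquad qu\to8 .
\end{equation}

\emph{The rectangles $R_5,\dots,R_{10}$.} On both sides of $R_5$ we have $|F_w|\sim12L$, and on both sides of $R_6$ we have $|F_w|\sim1/(11L)$. Balancing $x_2$ and $y_3$ gives the stated $m_5$ and $m_6$, and $m_6F_{y_2}(R_6)\sim-q$. Next, $F_{y_2}(R_7)\approx e^{-2L^2}$, while $F_{x_1}(R_7)$ and $-F_{x_1}(R_8)$ are $\approx1$. Balancing $y_2$ and $x_1$ gives $m_7$ and $m_8$.

Since $\gamma(m_7+m_8)=o(q)$, summing \eqref{eq:trans} over $R_7$ and $R_8$ shows that
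\[
m_7F_{y_1}(R_7)+m_8F_{y_1}(R_8)\sim-q .
\]
Balancing $y_1$ thus gives $m_9\sim3qL$ and $m_9F_{y_0}(R_9)\sim-q$.

By symmetry, $S_k$ has the same $F_w$ on its two upper sides, and likewise on its two lower sides. Let $a_k$ be $m_{S_k}$ times the upper value. The equations at $x_0$ and $y_0$ are
\[
a_n+m_{10}F_{x_0}(R_{10})=0,\qquad a_n+m_{10}F_{y_0}(R_{10})=-m_9F_{y_0}(R_9).
\]
Both $F_{y_0}(R_{10})$ and $-F_{x_0}(R_{10})$ tend to $1/(2\Psi(0))$. So the solution is positive, with $a_n\sim q/2$ and $m_{10}=O(q)$.

\emph{The squares.} Choose the weights of $S_{n-1},\dots,S_1$ to balance $t_{n-1},\dots,t_1$ in turn, for both variables at once. For $k\ge2$, the density is constant on $S_k$ up to a factor $1+o(1)$, so $m_{S_k}\sim h_ka_k$ uniformly. By \eqref{eq:trans}, $a_k\le a_{k-1}\le(1+\gamma h_k)a_k$. Since $\gamma u=4$, we get $a_n\le a_k\le e^4a_n$ for all $k\ge1$. By \eqref{eq:q}, the total $M=\sum_{k\ge2}m_{S_k}$ satisfies $4-o(1)\le M=O(1)$. Also $m_{S_1}=O(qL)$.

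The negative thresholds are balanced by reflection. At the two thresholds at zero, the contributions of $R$ and $-R$ cancel, whatever the weight $m_0$ of $R_0$.

\emph{The equation in $\tau$.} This reads $\sum_Rm_R(E[V^2\mid R]-1)=0$. The rectangles $R_1$ and $R_4$ contribute $2+o(1)$, the squares with $k\ge2$ contribute $-M+o(1)$, and $R_0$ contributes $m_0(1+o(1))$. The others contribute $o(1)$. So the equation has a positive bounded solution $m_0=M-2+o(1)$. By \eqref{eq:score}, $\nabla\ell_p(\theta_0)=0$.

\subsection{A path along which the rectangles gain probability}
Define $\theta_\tau$ by the density $f_\tau$ and the following thresholds, together with their negatives. The $t_k$ stay fixed, and
\begin{align*}
w(\tau)&=u+e^\tau(w-u) &&\text{for } w\in\{y_1,x_1,y_2\},\\
y_3(\tau)&=u+L(11+7e^\tau),\\
x_3(\tau)&=u+L(11+21e^\tau-12e^{2\tau}),\\
w(\tau)&=x_3(\tau)+e^\tau(w-x_3) &&\text{for } w\in\{x_2,x_4,y_4,y_5\}.
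\end{align*}
Thus $R_6$ keeps its width $11L$, and the gap of $R_5$ becomes $12Le^{2\tau}$. We fix a small $\tau>0$, independent of $L$. The thresholds then remain in order.

Let $g_R(\tau)=\log P_{\theta_\tau}(R)$, where the sides of $R$ move with the thresholds. Put
\[
\psi_R=g_R(\tau)-g_R(0)-\tau g_R'(0),\qquad \chi(s)=e^s-1-s .
\]
By stationarity, $\sum_Rm_R\{g_R(\tau)-g_R(0)\}=\sum_Rm_R\psi_R$.

Suppose that $R$ moves by applying $s\mapsto z(\tau)+e^\tau(s-z)$ to both coordinates, where $z=z(0)$. Let $U_\tau$ be the image of $U$. A change of variables gives
\[
g_R(\tau)-g_R(0)=\tau+\log E\big[e^{-\lambda(U_\tau^2-U^2)/2}\mid R\big].
\]
Subtracting the linear term and applying Jensen's inequality,
\begin{equation}\label{eq:dil}
\psi_R\ge-\lambda E\big[U\{z(\tau)-z-\tau z'(0)+\chi(\tau)(U-z)\}\mid R\big]-\tfrac\lambda2E\big[(U_\tau-U)^2\mid R\big].
\end{equation}

For $R_1,\dots,R_4$, take $z=x_3$. The variable $U-z$ has bounded second moment on $R_1$ and $R_4$, and $m_2,m_3$ are exponentially small. So \eqref{eq:q} and \eqref{eq:dil} give
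\[
\sum_{k=1}^4m_k\psi_{R_k}\ge qL\{12\chi(2\tau)-21\chi(\tau)\}-O(q).
\]
For $R_7,\dots,R_{10}$, take $z(\tau)=u$, which gives $\psi_R\ge-O(\gamma L)$. For $R_0$, take $z(\tau)=0$, which gives $\psi_R\ge-O(\lambda)$. These five rectangles contribute at least $-o(q)$.

For $R_5$, we have $g(\tau)-g(0)=-72L^2(e^{2\tau}-1)+o(L^2)$. Also
\[
g'(0)=E[V^2\mid R_5]-1-17L\,F_{x_2}(R_5)+7L\,F_{y_3}(R_5)\sim(144-204-84)L^2=-144L^2 .
\]
Hence $m_5\psi_{R_5}=-6qL\chi(2\tau)+o(qL)$.

For $R_6$ and $S_1$, both $g(\tau)-g(0)$ and $g'(0)$ are $o(1)$, and the weights are $O(qL)$. For $S_k$ with $k\ge2$, we have $|V|\le\lambda$ and so $\psi_{S_k}=O(\lambda^2)$. Adding up, and using $\chi(2\tau)\ge4\chi(\tau)$,
\begin{equation}\label{eq:gain}
\sum_Rm_R\{g_R(\tau)-g_R(0)\}\ge qL\{6\chi(2\tau)-21\chi(\tau)-o(1)\}\ge qL\{3\chi(\tau)-o(1)\}.
\end{equation}

\subsection{From rectangles to cells}
We have $\ell_p(\theta_\tau)-\ell_p(\theta_0)=2\sum_Rm_RH_R$, where
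\[
H_R=\sum_{c\subseteq R}P_0(c\mid R)\log\frac{\pi_c(\theta_\tau)}{\pi_c(\theta_0)} .
\]
If $R$ is a single cell, as $R_3$, $R_4$ and the $S_k$ are, then $H_R=g_R(\tau)-g_R(0)$. We show that the other rectangles lose only $O(q)$ in total.

Let $T_1$ and $T_2$ be the piecewise linear maps that send the thresholds of $X$ and $Y$ to their new positions, with slope one beyond the extreme thresholds. For small $\tau$, their slopes lie in $[1/2,2]$, and
\[
|T_i(s)-s|\le\min\{CL,(|s|-u)_+\}.
\]
Put $D=|T_1(X)-X|+|T_2(Y)-Y|$. By a change of variables and Jensen's inequality, the log ratio for a cell $c$ is at least $E[\Lambda\mid c]$, where
\[
\Lambda=\log\frac{f_\tau(T_1(X),T_2(Y))\,T_1'(X)\,T_2'(Y)}{f_0(X,Y)} .
\]
On $R_0,\dots,R_{10}$ we have $\lambda|U|\le1+|V|$, and therefore $|\Lambda|\le C(1+V^2+D^2)$.

Choose a cell $R^\circ\subseteq R$, and put $\epsilon_\tau=P_{\theta_\tau}(R\setminus R^\circ\mid R)$. The log ratio for $R^\circ$ equals $g_R(\tau)-g_R(0)+\log\{(1-\epsilon_\tau)/(1-\epsilon_0)\}$. So, if $\epsilon_\tau\le1/2$,
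\begin{equation}\label{eq:loss}
\begin{split}
g_R(\tau)-g_R(0)-H_R\le{}&2\epsilon_\tau+\epsilon_0|g_R(\tau)-g_R(0)|\\
&+C\,E\big[(1+V^2+D^2)1_{R\setminus R^\circ}\mid R\big].
\end{split}
\end{equation}
In each row below, $R\setminus R^\circ$ is covered by at most two quadrants, whose gaps give the exponent.
\begin{center}
\begin{tabular}{llcc}
\toprule
$R$ & $R^\circ$ & $\lim L^{-2}\log\epsilon_0$ & $\lim L^{-2}\log(m_R/q)$\\
\midrule
$R_0$ & $(0,t_1)\times(-t_1,0)$ & $-200$ & $98$\\
$R_1$ & $(x_3,x_4)\times(y_4,y_5)$ & $-5000$ & $98$\\
$R_2$ & $(x_4,\infty)\times(y_3,y_4)$ & $-(102^2-101^2)/2$ & $97.5$\\
$R_5$ & $(x_1,x_2)\times(y_3,y_4)$ & $-(13^2-12^2)/2$ & $0$\\
$R_6$ & $(x_2,x_3)\times(y_2,y_3)$ & $-1/2$ & $0$\\
$R_7$ & $(x_0,x_1)\times(y_1,y_2)$ & $-9/2$ & $2$\\
$R_8$ & $(x_1,x_2)\times(y_0,y_1)$ & $-(3^2-2^2)/2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The two exponents in each row sum to at most $-1/2$. The exponent of $\epsilon_\tau$ is continuous in $\tau$, so the sum stays below $-1/4$ for small $\tau$. The other factors in \eqref{eq:loss} cost only powers of $L$. These rectangles therefore lose $o(q)$.

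Two rectangles remain. For both, $g_R(\tau)-g_R(0)=O(1)$. Note that $D\le2|V|$ whenever $u$ lies between $X$ and $Y$. For $R_9$, take $R^\circ=(x_0,x_1)\times(y_0,y_1)$. The part $X<x_0$ has conditional probability $O(1/L)$, and $V^2$ has bounded mean on it. The part $X>x_1$ is exponentially small. So the right side of \eqref{eq:loss} is $O(1/L)$, and the loss is $O(m_9/L)=O(q)$. On $R_{10}$ we have $|\Lambda|\le C(1+V^2)$, so $H_{R_{10}}\ge-C$ and the loss is again $O(q)$.

Together with \eqref{eq:gain}, this gives
\[
\ell_p(\theta_\tau)-\ell_p(\theta_0)\ge2qL\{3\chi(\tau)-o(1)\}>0
\]
for large $L$. \qed

\section{Proof of Proposition~\ref{p:two}}\label{app:C}
We may assume $m\ge2$. Fix $K>0$ and put $\kappa=(\log2)/K$. Define $1=z_0<z_1<\dots<z_m$ by $\phi(z_k)=\phi(1)e^{-kK}$. For small $\delta>0$, put $M=\{1-(m+\kappa)\delta\}/2$, and define $z_{-1}$ by $\Phi(z_0)-\Phi(z_{-1})=M$. These points cut the line into blocks, which we subdivide as follows.

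\begin{itemize}
\item Split $(z_{-1},z_0)$ into $n$ equal intervals for both variables. Give each diagonal cell the normal probability of its interval.
\item Split each of the two unbounded blocks into intervals $I^-$ and $I^+$ of equal normal probability $\mu$, for both variables. Put mass $\mu$ on each of $I^-\times I^+$ and $I^+\times I^-$.
\item For $1\le k\le m$, split $(z_{k-1},z_k)$ into consecutive rows $I^-,I^+,N_k$ with normal probabilities $\mu_k,\mu_k,\delta$. Use the two columns $I^-$ and $J=I^+\cup N_k$. Put mass $\mu_k$ on each of $I^-\times J$ and $I^+\times I^-$, and mass $\delta$ on $N_k\times J$.
\end{itemize}
The margins of this table are the normal probabilities of its rows and columns. The division points are therefore its two-step thresholds.

Let $\rho=\cos\alpha$ with $\alpha=\delta e^t/\phi(1)$, where $t$ ranges over a fixed finite set. We let $n\to\infty$ and then $\delta\to0$. Below, ``const'' does not depend on $t$. The bivariate density on the diagonal is
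\[
\phi_\rho(x,x)=\frac{1}{2\pi\sin\alpha}\exp\Big(-\frac{x^2}{1+\cos\alpha}\Big).
\]
As $n\to\infty$, the first group of cells contributes
\[
\text{const}+\int_{z_{-1}}^{z_0}\phi(x)\log\phi_\rho(x,x)\,dx+o(1)=\text{const}-M\log\alpha+O(\delta^2)+o(1).
\]

Each cell of mass $\mu$ or $\mu_k$ has a corner $(c,c)$ on the diagonal, with $c$ bounded, and its other sides stay a fixed distance from $c$. As $\operatorname{Var}(X-Y)\le\alpha^2$, its probability differs from $P(X<c<Y)$ by $O(e^{-\eta/\alpha^2})$ for some $\eta>0$. By the derivative formula of \cite{plackett},
\[
P(X<c<Y)=\frac1{2\pi}\int_0^\alpha\exp\Big(-\frac{c^2}{1+\cos s}\Big)ds=\frac{\alpha e^{-c^2/2}}{2\pi}\{1+O(\alpha^2)\}.
\]
These cells contribute $\text{const}+(1-M-m\delta)\log\alpha+O(\delta^2)$.

For $N_k\times J$, condition on $X=x$ and substitute $\Phi(x)=\Phi(z_k)-\delta v$. Then $(z_k-x\cos\alpha)/\sin\alpha\to ve^{kK-t}$, and the lower side of $J$ is negligible. The log probability of the cell is thus $\log\delta+h(t-kK)+o(1)$, where
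\[
h(s)=\log\int_0^1\Phi(ve^{-s})\,dv,\qquad h(-\infty)=0,\qquad h(\infty)=-\log2 .
\]
Since $1-2M-m\delta=\kappa\delta$, we conclude that
\[
\frac{\ell^T_p(\cos\alpha)-\text{const}}{\delta}\longrightarrow G(t)=\kappa t+\sum_{k=1}^mh(t-kK).
\]

For $j\in\{0,\dots,m\}$ and $0<s<1$, we have $G((j+s)K)\to s\log2$ as $K\to\infty$. Take $s=1/4$ and $s=3/4$. Choose $K$ large, then $\delta$ small, then $n$ large. For each $j<m$, the log-likelihood at $t=(j+\frac34)K$ now exceeds its values at $(j+\frac14)K$ and $(j+\frac54)K$.

These finitely many strict inequalities persist for a nearby positive rational table, and we clear denominators. This gives local maxima in $m$ disjoint open intervals. They are strict because $\ell^T_p$ is analytic and nonconstant. Proposition~\ref{p:dip} gives the last assertion. \qed

\section{Proof of Proposition~\ref{p:six}}\label{app:D}
(a) A maximizer exists, because the thresholds are bounded on superlevel sets and the set of all correlation matrices is compact. Let $p_{ij}$ be the proportion with patterns $i$ and $j$ in the two triples. By Gibbs' inequality, any parameter with no correlation between the triples has log-likelihood at most
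\[
\ell_0=\sum_ip_{i\cdot}\log p_{i\cdot}+\sum_jp_{\cdot j}\log p_{\cdot j}.
\]
We exhibit a parameter that does better.

Let $(Z_1,Z_2,Z_3)$ be centred normal, with correlations $\cos\alpha_{kl}$ and thresholds at zero. Since $P(Z_kZ_l<0)=\alpha_{kl}/\pi$,
\begin{equation}\label{eq:shep}
P(B)=\frac{\alpha_{13}}{\pi},\qquad P(A)=\frac{\alpha_{12}+\alpha_{23}-\alpha_{13}}{2\pi}.
\end{equation}
Take unit variances and all $\alpha_{kl}$ equal to $\alpha=\pi/12$, and put $r=\cos\alpha$. The types $C,A,B$ then have probabilities $21/24$, $1/24$, $2/24$, shared equally among their patterns. These are exactly the margins of the table.

Put $\xi=(Z_1-Z_3)/\sqrt{2(1-r)}$, and write $Z=v\xi+Z^\perp$, where $v=\sqrt{(1-r)/2}\,(1,0,-1)'$ and $Z^\perp$ is independent of $\xi$. Take two independent copies of $Z^\perp$, and give the two copies of $\xi$ correlation $t$. This defines a positive definite correlation matrix for $|t|<1$. Expanding the bivariate normal density in Hermite polynomials gives
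\[
\pi_{ij}(t)=p_{i\cdot}\,p_{\cdot j}\{1+ta_ia_j+\tfrac12t^2b_ib_j+O(t^3)\},
\]
where $a_i=E[\xi\mid i]$ and $b_i=E[\xi^2-1\mid i]$. Exchanging $Z_1$ and $Z_3$ shows that $a_i=0$ on types $A$ and $C$. No observation has both triples of type $B$. Therefore
\[
\ell_p(t)=\ell_0+\tfrac12t^2\sum_{i,j}p_{ij}b_ib_j+O(t^3).
\]

By symmetry, $b_i$ depends only on the type of $i$. To compute it, change the variance of $\xi$ to $1+s$. At $s=0$, the derivative of the log probability of a type is half its value of $b$. The derivative of $\alpha_{13}$ is $(\sin\alpha)/2$, and that of $\alpha_{12}$ and $\alpha_{23}$ is $r\sin\alpha/\{4(1+r)\}$. Put $\beta=(\sin\alpha)/\alpha$ and $y=(1+2r)/21$. Then \eqref{eq:shep} and $21b_C+b_A+2b_B=0$ give
\[
b_B=\beta,\qquad b_A=-\frac{\beta}{1+r},\qquad b_C=-\frac{\beta y}{1+r}.
\]
Consequently,
\[
96\sum_{i,j}p_{ij}b_ib_j=76b_C^2+16b_Bb_C+4b_A^2=\frac{4\beta^2}{(1+r)^2}\{19y^2-4(1+r)y+1\}.
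\]
The last factor exceeds $19y^2-8y+1$, which has negative discriminant and so is positive. Hence $\ell_p(t)>\ell_0$ for small $t\ne0$, and every maximizer has a nonzero correlation between the triples. Reversing the signs of the second triple negates these correlations and gives another maximizer.

(b) For fixed $t$, both sides of $\ell_p(t)>\ell_0$ are continuous in $p$. The new table has the same sign symmetry, and a maximizer exists by Proposition~\ref{p:basic}(b).

(c) Take the product of $m$ copies of the table in (b), and consider any maximizer. Form a graph on the $2m$ triples by joining two triples when some correlation between them is nonzero. The two triples of one copy cannot both be isolated. If they were, the log-likelihood would split off that copy, and its term could be increased by (b).

So there are at most $m$ isolated vertices, and hence at most $3m/2$ components. Reversing the signs of any set of triples preserves the table. It fixes the correlation matrix only if the set is a union of components. The maximizer therefore has at least $2^{2m-3m/2}=2^{m/2}$ images with distinct correlation matrices. \qed

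\end{document}
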